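\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\newcommand{\head}[1]{\begin{flushleft}{\bf #1}\end{flushleft}}
\newcommand{\ad}{a^{\dagger}}
\begin{document}

\begin{center}
{\bf CONSERVATION OF STATISTICS FOR ARBITRARY INTERACTIONS}\\[.3in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two questions arise when particles with small violations of statistics interact: (1) which reactions are allowed, and (2) how a limit for one species carries over to another. For quons, Greenberg and Hilborn argued heuristically that $q_\gamma=q_e^2$. Chow and Greenberg found exact constraints for Hamiltonians of finite degree, which later models avoid by using interactions of infinite degree. After reviewing this work, I prove an inequality that holds for every unitary operator on the Fock space of several species of quons. It implies that, if distant experiments are even roughly independent, the total number of particles that are not ordinary bosons or fermions is conserved. No form of the Hamiltonian and no relativistic invariance are assumed. Absorption of light then makes the statistics of photons exact, and pair annihilation does the same for electrons. For a broad class of quon algebras I prove a converse. I also show, without using the quon algebra, that the violation for emitted photons is at most the sum of the violations for the emitting electrons before and after the emission, and that this bound is sharp.
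\end{abstract}

\head{1 INTRODUCTION}

Bortolotti, Curceanu, Marcian\`o and Piscicchia \cite{bcmp} recently proposed a quantum electrodynamics in which both electrons and photons obey deformed statistics of the quon type \cite{quon}. Their proposal revives an old question: can a particle that is not exactly a boson or a fermion be emitted and absorbed? The known constraints \cite{small,gh,cg} were found by reordering operators in a polynomial Hamiltonian. However, even the free quon Hamiltonian is an infinite series in the creation and annihilation operators, and so are the interactions now in use \cite{bcmp,ccl}. An answer should therefore not depend on the form of the dynamics.

I begin with the experimental limits and the earlier ways of coupling quons, and then establish two estimates on quon states. The new result is an exact conservation law. Call a species {\it quonic} if its own $q$-parameter, or its relative $q$-parameter with some other species, has modulus less than one. Let $Q$ count the quonic particles. If a reaction lowers $Q$ by $\Delta$, then for {\it any} unitary dynamics the probability that $n$ copies of it all occur, averaged over the ways of sending the particles to the $n$ sites, is at most
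\[
(\text{constant})^n/(n!)^{\Delta}.
\]
For independent experiments this probability would fall only exponentially with $n$, so such a reaction cannot occur at all. The law applies to every coupling, including those not of the form $\bar f f b$ that were left open in \cite{small}. It also forbids reactions that the constraints of \cite{cg} allow. After proving a converse, I give a version for finite $n$, and I derive the photon bound of \cite{small} from an exact inequality that holds for any statistics.

\head{2 EXPERIMENTS}

A violation is measured by the probability $v$ that two identical particles have the wrong symmetry under exchange. For two quons in orthogonal states the mean value of the exchange operator is $q$. Thus $q_e=-1+2v_e$ for electrons and $q_\gamma=1-2v_\gamma$ for photons.

Ramberg and Snow \cite{rs} looked for anomalous $x$-rays from copper carrying a current and found $v_e\le1.7\times10^{-26}$. The VIP-2 experiment uses the same method. Its limits, as summarized in \cite{borex}, are $8.5\times10^{-31}$ if electron-atom scatterings are counted in the traditional way, and $2.47\times10^{-43}$ in a diffusion model. Direct tests for photons use forbidden two-photon transitions in atoms \cite{demille} and have reached $v_\gamma<4.0\times10^{-11}$ \cite{english}. The large gap between the electron and photon limits is the practical reason to relate the two species.

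\head{3 WAYS TO COUPLE QUONS}

\head{3.1 The Greenberg-Hilborn Relation}

Greenberg and Hilborn \cite{small,gh} asked that the electron current imitate a source for quonic photons. They obtained $q_\gamma\approx q_e^2$, and hence $v_\gamma\le3.4\times10^{-26}$. For the relative parameter they found $q_{e\gamma}^2\approx q_\gamma$. They described their argument as heuristic. The terms that it discards are of order $1-q_e^2$, which is also the size of the effect.

\head{3.2 Chow and Greenberg's Constraints}

Chow and Greenberg \cite{cg} required each monomial in a Hamiltonian of finite degree to be an effective Bose operator. In a relativistic theory some monomial contains only annihilators, and they concluded that every $q$ has modulus one. For nonrelativistic electrodynamics they found $q_\gamma=q_{e\gamma}=1$, with $q_e$ free. For a nonrelativistic reaction $a\rightleftharpoons bc$ they found
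\begin{equation}
q_{aa}=q_{ab}q_{ac},\qquad q_{ab}=q_{bb}q_{bc},\qquad q_{ac}=q_{bc}q_{cc}. \label{cg}
\end{equation}
These equations have solutions in which every parameter has modulus less than one. This is the earlier work closest to mine. For interactions of finite degree, the conclusion that photons and relativistic electrons have exact statistics is theirs.

\head{3.3 The Cao-Chen-Li Interactions}

Cao, Chen and Li \cite{ccl} proposed relativistic interactions of infinite degree for $q=0$, and argued that these have a cluster decomposition property. Reference \cite{bcmp} relies on this work to set aside the earlier objections to interacting quons. Infinite series do change the algebraic possibilities. For example, Greenberg and Delgado \cite{gd} used them to build Bose and Fermi operators out of quons. Arguments about individual monomials cannot settle this case.

\head{3.4 Local Theories and Gibbs' Paradox}

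Quons realize the infinite statistics of Doplicher, Haag and Roberts \cite{dhr}. Infinite statistics is excluded for massive particles in local relativistic theories with a mass gap \cite{fred}. Those theorems do not cover photons, nonrelativistic theories, or theories without spacelike commutativity.

Werner \cite{werner} showed that the entropy of the free quon gas is not extensive, because Gibbs' factor $1/N!$ is missing; see also \cite{gt}. That observation is my starting point. I turn it into a selection rule for interacting theories.

\head{4 QUONS}

\head{4.1 Several Species and Their Fock Representation}

Consider finitely many species, with constants $q_{st}=\overline{q_{ts}}$ and $|q_{st}|\le1$. I abbreviate $q_{ss}$ to $q_s$. Divide space into equal cubes. For each species, choose an orthonormal basis of wave functions in one cube and translate it to the others. I call these basis vectors {\it modes}. The cubes serve only as labels, and the dynamics need not respect them.

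For modes $f$ and $g$ the algebra and the vacuum condition are
\begin{equation}
a_f\ad_g-q_{fg}\,\ad_g a_f=\delta_{fg},\qquad a_f|0\rangle=0, \label{alg}
\end{equation}
where $q_{fg}=q_{st}$ if $f$ has species $s$ and $g$ has species $t$. A list of modes $\alpha=(f_1,\dots,f_k)$ defines the {\it word}
\[
|\alpha\rangle=\ad_{f_1}\cdots\ad_{f_k}|0\rangle .
\]
Bo\.zejko and Speicher \cite{bs} proved that the scalar product determined by Eq.~(\ref{alg}) is positive semidefinite. They also proved that different words are linearly independent when every $|q_{st}|<1$. These are the only outside results that my derivations need. Fock space is obtained by removing null vectors and completing.

Moving annihilators to the right with Eq.~(\ref{alg}) shows that words with different occupation numbers are orthogonal. If the modes of $\alpha$ are distinct and $\alpha'$ is a reordering of $\alpha$, exactly one contraction survives, and
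\begin{equation}
|\langle\alpha'|\alpha\rangle|=\prod|q_{fg}| . \label{wick}
\end{equation}
The product runs over the pairs of modes that stand in opposite orders in the two lists. In particular, a word with distinct modes is a unit vector.

A species $s$ is {\it ordinary} if $|q_{st}|=1$ for every $t$, including $t=s$. Since $q_s$ is real, an ordinary species is Bose or Fermi. All other species are {\it quonic}, and $Q(\alpha)$ is the number of quonic particles in $\alpha$. Suppose that there is a quonic species, since otherwise there is nothing to prove. Let $\kappa$ be the largest of those $|q_{st}|$ that are less than one, and put
\begin{equation}
K=\frac{1+\sqrt\kappa}{1-\sqrt\kappa}\ \ge\ \frac1{1-\kappa}. \label{K}
\end{equation}

\head{4.2 Counting Final States}

Let $\Pi_\beta$ project on the span of all reorderings of a list $\beta$. It represents the event that the particles of $\beta$ are present, with any permutation symmetry.

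To bound its rank, let $X=\ad_f\ad_g-q_{gf}\ad_g\ad_f$. Equation (\ref{alg}) gives
\begin{equation}
a_hX=\delta_{hf}\,(1-|q_{fg}|^2)\,\ad_g+q_{hf}q_{hg}\,Xa_h .
\end{equation}
If $|q_{fg}|=1$, annihilators pass through $X$ at the cost of a numerical factor. For an $N$-particle word $\Phi$, any $N+2$ annihilators therefore kill $X\Phi$. Thus $X\Phi$ is orthogonal to all $(N+2)$-particle words, and so to itself. Hence $X=0$ on Fock space.

It follows that the creators of ordinary particles can be moved into a standard position, changing the word only by a phase. Only the order of the quonic particles matters, and
\begin{equation}
\operatorname{rank}\Pi_\beta\le Q(\beta)!\,. \label{rank}
\end{equation}

\head{4.3 Overlaps of Beams}

Let $f^1,\dots,f^n$ be distinct translates of a mode $f$ of a quonic species $s$. I construct a family of products of creators, which I call a {\it beam}. For a family of words, a {\it row sum} is the sum of the moduli of the scalar products of one word with all the words of the family. There are two cases.

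(i) Suppose that $|q_s|<1$. The beam consists of the $n!$ products
\begin{equation}
\ad_{f^{\pi(1)}}\ad_{f^{\pi(2)}}\cdots\ad_{f^{\pi(n)}}, \label{beam1}
\end{equation}
where $\pi$ is a permutation. Put $q=|q_s|$, and let $\operatorname{inv}\pi$ be the number of inversions of $\pi$. By Eq.~(\ref{wick}), every row sum equals
\begin{equation}
\sum_\pi q^{\operatorname{inv}\pi}=\prod_{j=1}^n(1+q+\dots+q^{j-1})\equiv[n]_q!\ \le\ (1-q)^{-n}\le K^n . \label{row1}
\end{equation}

(ii) Suppose that $|q_s|=1$, so that $|q_{st}|<1$ for some other species $t$. Introduce $n$ spectators of species $t$ in distinct modes $h^1,\dots,h^n$. The beam consists of the $(n!)^2$ alternating products
\begin{equation}
\ad_{f^{\pi(1)}}\ad_{h^{\sigma(1)}}\cdots\ad_{f^{\pi(n)}}\ad_{h^{\sigma(n)}} . \label{beam2}
\end{equation}
Compare $(\pi,\sigma)$ with $(\pi',\sigma')$, and let $J$ be the number of pairs $(f^x,h^y)$ whose order differs. The number of spectators to the left of $f^x$ is $\pi^{-1}(x)-1$ in the first product and $\pi'^{-1}(x)-1$ in the second. The number that change sides is at least the difference. Therefore
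\[
J\ge d(\pi,\pi')\equiv\sum_x|\pi^{-1}(x)-\pi'^{-1}(x)| .
\]
The same reasoning for each $h^y$ gives $J\ge d(\sigma,\sigma')$. By Eq.~(\ref{wick}), the overlap has modulus at most $\kappa^J\le(\sqrt\kappa)^{d(\pi,\pi')+d(\sigma,\sigma')}$. Letting each $\pi'^{-1}(x)$ run independently over all integers gives
\[
\sum_{\pi'}(\sqrt\kappa)^{d(\pi,\pi')}\le\Big(\sum_{j\in\mathbb Z}(\sqrt\kappa)^{|j|}\Big)^n=K^n .
\]
The sum over $\sigma'$ obeys the same bound, so every row sum is at most $K^{2n}$.

In both cases, each group of $n$ quonic particles contributes a factor $n!$ to the number of words and a factor at most $K^n$ to the row sums.

\head{5 CONSERVATION OF STATISTICS}

\head{5.1 Independence of Distant Experiments}

Let $S$ be a unitary operator on Fock space. It may be a scattering operator or the evolution over a finite time. A {\it reaction} $\alpha\to\beta$ is a pair of lists, each consisting of distinct modes. It is {\it possible} if $\Pi_\beta S|\alpha\rangle\ne0$. A {\it copy} of a reaction is a translate of both lists. An {\it interleaving} of several lists is a merged list that preserves the order within each of them.

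I say that $S$ obeys {\it independence} if the following two conditions hold.
\begin{itemize}
\item[(a)] For each species, some reaction $h\to h'$ with a single particle of that species on each side is possible.
\item[(b)] Given finitely many possible reactions, there is a $c>0$ with the following property. Any collection of $m$ copies of them can be placed in disjoint sets of cubes so that, for every interleaving of their initial lists, the probability that all of them occur is at least $c^m$.
\end{itemize}
Condition (a) says that a lone particle can survive. It is needed only for the spectators in Eq.~(\ref{beam2}). In condition (b) the copies may be as far apart as one likes.

For bosons and fermions, interleavings differ only by signs. Cluster decomposition \cite{wc} then makes the joint probability tend to the product of the separate probabilities, which gives (b). For quons I do not require exact factorization. The presence of the other experiments may reduce the probability by any fixed factor per experiment.

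The interleavings represent states that an experimenter can prepare. Suppose that one source produces $n$ atoms, another produces $n$ photons, and mirrors direct one photon to each atom. Resetting the mirrors permutes the photon modes within the word. This produces all the products in Eq.~(\ref{beam1}) from any one of them.

The interleavings cannot be omitted from (b). When all $q_{st}=0$, the words are orthonormal, and one can define a unitary operator that interchanges an {\it adjacent} pair $\ad_e\ad_\gamma$ in one cube with the creator of an excited electron. Absorption is then certain if the operators of each experiment are kept together. It is forbidden if the creator of any distant particle stands between them. Condition (b) excludes this dependence on remote particles.

\head{5.2 Conservation of Quon Number}

Take $n$ copies of a reaction $\alpha\to\beta$, with $\alpha=(f_1,\dots,f_k)$, in disjoint sets of cubes. If $f_i$ is ordinary, let $C_i$ be the product of the creators of its $n$ copies in a fixed order. If $f_i$ is quonic, let $C_i$ run over its beam. Let $r$ be the number of beams of type (ii). Each of the $rn$ spectators undergoes a one-particle reaction $h\to h'$ in cubes of its own. Put
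\[
A=Q(\alpha)+r,\qquad B=Q(\beta)+r .
\]
The spectators are quonic, so the full initial and final lists contain $An$ and $Bn$ quonic particles.

The words
\begin{equation}
\Psi_j=C_1C_2\cdots C_k|0\rangle,\qquad j=1,\dots,(n!)^A, \label{family}
\end{equation}
are unit vectors, and each is an interleaving of the initial lists. Two modes from different $C_i$ always stand in the same order. The moduli of the overlaps therefore factorize over the beams, and every row sum is at most $K^{An}$.

The operator $T=\sum_j|\Psi_j\rangle\langle\Psi_j|$ has the same nonzero eigenvalues as the matrix $\langle\Psi_j|\Psi_l\rangle$. No eigenvalue of that matrix exceeds its largest row sum, so $T\le K^{An}$. For any projection $\Pi$ of finite rank, it follows that
\begin{equation}
\frac1{(n!)^A}\sum_j\|\Pi S\Psi_j\|^2
=\frac{\operatorname{tr}(\Pi STS^\dagger\Pi)}{(n!)^A}
\le\Big(\frac{K^n}{n!}\Big)^{A}\operatorname{rank}\Pi . \label{basic}
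\end{equation}

Now let $\Pi$ be the event that all the reactions occur, and call the left side $\bar P_n$. By Eq.~(\ref{rank}) and the multinomial theorem,
\[
\operatorname{rank}\Pi\le(Bn)!\le B^{Bn}(n!)^B,
\]
where $0^0=1$. This proves the following.

{\bf Result 1.} {\it For every unitary $S$, every $n$ and every placement of the copies,}
\begin{equation}
\bar P_n\le\frac{(K^AB^B)^n}{(n!)^{\,Q(\alpha)-Q(\beta)}}\,. \label{main}
\end{equation}

Suppose next that $S$ obeys independence and that $\alpha\to\beta$ is possible. Choose the spectator reactions to be possible, using (a). For each $n$, condition (b) supplies a placement with $\bar P_n\ge c^{(1+r)n}$. Taking $n$th roots in Eq.~(\ref{main}) gives
\[
(n!)^{[Q(\alpha)-Q(\beta)]/n}\le K^AB^Bc^{-(1+r)} .
\]
The right side does not depend on $n$, while $(n!)^{1/n}\to\infty$. Hence $Q(\alpha)\le Q(\beta)$.

Finally, some reordering $\beta'$ of $\beta$ has $\langle\beta'|S|\alpha\rangle\ne0$, so $\beta'\to\alpha$ is possible for $S^\dagger$. If $S^\dagger$ also obeys independence, the opposite inequality follows. I arrive at the conservation law.

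{\bf Result 2.} {\it If $S$ obeys independence, no possible reaction lowers $Q$. If $S^\dagger$ obeys it as well, every possible reaction satisfies}
\begin{equation}
Q(\alpha)=Q(\beta). \label{law}
\end{equation}

The proof does not require the initial and final modes to come from the same basis. Words in wave packets with disjoint bounded supports span a dense subspace of Fock space. Thus, if independence is imposed on $S$ and $S^\dagger$ for all such packets, $S$ commutes with $Q$.

\head{5.3 Transparency of Matter to Quons}

One might object that the simultaneous success of $n$ experiments is a rare event in any theory. Equation (\ref{basic}) also controls typical events, and for this independence is not needed.

Fix an integer $\mu\ge2$, a number $\delta$ with $0<\delta\le A$, and any set of $\mu n$ modes. Let $\Pi$ be the event that the final state occupies only these modes, has at most $\mu n$ ordinary particles, and has at most $(A-\delta)n$ quonic particles. The ordinary particles have at most $\binom{2\mu n}{\mu n}\le4^{\mu n}$ occupation patterns. The number of ordered lists of quonic modes is at most
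\[
\sum_{0\le L\le(A-\delta)n}(\mu n)^L\le2(\mu n)^{(A-\delta)n}.
\]
By Sec.~4.2, the product of these two numbers bounds the rank of $\Pi$. Inserting it in Eq.~(\ref{basic}) and using $n!\ge(n/{\rm e})^n$ gives the next result.

{\bf Result 3.} {\it For every unitary $S$, the probability of this event, averaged over the states (\ref{family}), is at most}
\begin{equation}
2\left[4^\mu({\rm e}K\mu)^A\,n^{-\delta}\right]^n .
\end{equation}

The bound tends to zero for every fixed $\delta$. Suppose that $n$ quonic photons are sent at random to $n$ absorbers, each with a bounded number of available modes and particles. The net fraction absorbed then tends to zero in probability as $n$ grows, whatever the interaction. This applies to any unitary dynamics on this Fock space built from the series of Sec.~3.3.

\head{5.4 The Converse}

I now show that Eq.~(\ref{law}) cannot in general be supplemented by relations among the values of the $q$'s. Suppose that $|q_{st}|<1$ whenever $s$ and $t$ are both quonic. Suppose also that the ordinary species obey the usual relations among themselves and commute with the quonic ones. Fock space is then the tensor product of a quonic factor and an ordinary factor.

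Let $\alpha\to\beta$ conserve $Q$ and involve an even total number of ordinary fermions. Take $\alpha$ and $\beta$ to be nonempty and different as sets. By grouping cubes into larger ones, I may assume that both lie in one cube.

The quonic words with given occupation numbers are linearly independent \cite{bs}. Orthonormalize them within each such set. This gives an orthonormal basis $u_w$ of the quonic factor, labeled by the words $w$, in which $u_w$ has the occupation numbers of $w$.

For each cube $x$, define $V_x$ on $u_w\otimes\chi$, where $\chi$ is an occupation-number state of the ordinary particles. The result is zero unless the content of $x$ is exactly its copy of $\alpha$. In that case $V_x$ does two things. It replaces the $i$th quonic mode of $\alpha$ by the $i$th quonic mode of $\beta$, at the same position in $w$. It also applies to $\chi$ the monomial that annihilates the ordinary particles of $\alpha$ and creates those of $\beta$.

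Because $Q(\alpha)=Q(\beta)$, the replacement is a bijection of words. Thus $V_x$ maps the states with content $\alpha$ in $x$ isometrically onto those with content $\beta$, and
\begin{equation}
S_x=V_x+V_x^\dagger+1-V_x^\dagger V_x-V_xV_x^\dagger
\end{equation}
is unitary and self-adjoint. The $S_x$ commute, since they change different letters of $w$ and are even in the Fermi operators. Each is the identity when its cube is empty, so $S=\prod_xS_x=S^\dagger$ is well defined.

This $S$ changes the occupation numbers deterministically, cube by cube, regardless of the order of the word. Hence (b) holds with $c=1$. A particle in a mode that occurs in no copy of $\alpha$ or $\beta$ is unchanged, so (a) holds too.

{\bf Result 4.} {\it For these algebras, with arbitrary values of the quonic parameters, every such reaction occurs with probability one in a theory in which $S$ and $S^\dagger$ obey independence.}

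\head{5.5 Photons, Electrons and Other Couplings}

Suppose that some possible reaction lowers the number of photons and leaves the numbers of all other species unchanged. Excitation of an atom is an example. By the first part of Result 2 the photon is ordinary. Since photons are not fermions,
\begin{equation}
q_\gamma=1,\qquad |q_{\gamma s}|=1\quad\hbox{for every species } s .
\end{equation}
This replaces both relations of Sec.~3.1, and it does not use any limit on $q_e$. Result 4 shows that emission and absorption alone leave $q_e$ free.

If the products of a possible reaction are all ordinary, so are the reactants. Thus $e^+e^-\to\gamma\gamma$ gives $|q_e|=1$, and hence $q_e=-1$. The same reasoning reaches every particle that decays or annihilates, in one step or several, into ordinary particles. It uses neither crossing symmetry nor time reversal.

For $a\rightleftharpoons bc$ there are only two possibilities. Either all three species are ordinary, or $a$ and exactly one of $b$ and $c$ are quonic. The solutions of Eq.~(\ref{cg}) with three quonic species are therefore excluded. This does not conflict with the existence of bound states of quons \cite{composite}. A bound state of two quons carries $Q=2$, and its constituents can be interleaved separately with other particles. It is not an elementary quon.

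\head{6 HIGH-PRECISION BOUNDS}

\head{6.1 Bounds from a Finite Number of Absorbers}

Independence might be imposed only up to some large $n$. Let $q=|q_\gamma|<1$, let $\alpha$ contain $k$ photons, and put $b=Q(\beta)$. Repeat the derivation of Eq.~(\ref{basic}), permuting only the $k$ photon beams and using the exact row sum in Eq.~(\ref{row1}). This gives
\begin{equation}
\bar P_n\le(bn)!\left(\frac{[n]_q!}{n!}\right)^k
\le\left[(bn)^b\Big(\frac{\rm e}{n(1-q)}\Big)^k\right]^n . \label{finite}
\end{equation}
If $\bar P_n\ge p^n$ for even one value of $n$, then
\begin{equation}
1-|q_\gamma|\le\frac{\rm e}{n}\left[\frac{(bn)^b}{p}\right]^{1/k}. \label{qbound}
\end{equation}
The parameters of the other species do not appear. For one nearly bosonic photon absorbed by ordinary matter, $k=1$ and $b=0$, so $v_\gamma\le{\rm e}/(2np)$.

The power $1/n$ is optimal in that case. For $q_\gamma=q>0$, the normalized sum of the $n!$ initial words has squared overlap $[n]_q!/n!$ with each of them. A unitary operator that maps this sum to the final state attains the first bound in Eq.~(\ref{finite}). The mean number of inversions is $n(n-1)/4$, so convexity gives $[n]_q!/n!\ge q^{n(n-1)/4}$. Thus $\bar P_n\ge p^n$ is attainable with $q=p^{4/(n-1)}$, for which $1-q$ is of order $1/n$.

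Equation (\ref{qbound}) is a consistency condition on a theory of $n$ isolated absorbers. I do not present it as an experimental limit.

\head{6.2 Bounds for Arbitrary Statistics}

Since photons cannot be quons, a useful transfer of the electron limit to photons should not rely on Eq.~(\ref{alg}). It can be obtained by exchanging two entire systems, as Ehrenfest and Oppenheimer \cite{eo} did for composite particles.

Perform the same reaction in two identical, distant laboratories. Let $W_s$ interchange the modes of species $s$ between them. I assume only that the $W_s$ are commuting unitary operators with $W_s^2=1$, and that the total exchange $W=\prod_sW_s$ commutes with $S$. The last condition says that the laboratories are identical.

Let $\rho$ be the initial state. Let $\Pi$ select the same final list in both laboratories, so that it commutes with each $W_s$. Put
\[
P=\operatorname{tr}(\Pi S\rho S^\dagger)>0,\qquad \rho'=\Pi S\rho S^\dagger\Pi/P .
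\]
Let $\epsilon_s$ and $\epsilon_s'$ be the signs that normal statistics assigns to $W_s$ before and after the reaction. For a reaction with an even number of fermion-like particles, $\prod_s\epsilon_s=\prod_s\epsilon'_s\equiv\epsilon$. Define $v_s$ as the probability in $\rho$ that $W_s\ne\epsilon_s$, and $v_s'$ as the probability in $\rho'$ that $W_s\ne\epsilon'_s$. When each laboratory holds one particle of species $s$, these are the violations defined in Sec.~2.

The projection $E=(1-\epsilon W)/2$ commutes with $S$ and $\Pi$. The product $W$ can be anomalous only if one of its factors is, so $\operatorname{tr}E\rho\le\sum_tv_t$. Also
\[
\operatorname{tr}E\rho'=P^{-1}\operatorname{tr}(\Pi SE\rho ES^\dagger)\le P^{-1}\operatorname{tr}E\rho .
\]
If the reaction probability is the same for the two values of $W$, the middle expression equals $\operatorname{tr}E\rho$. In the final state $W_s=W\prod_{t\ne s}W_t$. Hence $W_s$ can be anomalous only if $W$ or some other $W_t$ is. Combining these facts gives the last result.

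{\bf Result 5.} {\it For any statistics and any reaction satisfying these assumptions,}
\begin{equation}
v'_s\le\frac1P\sum_tv_t+\sum_{t\ne s}v'_t . \label{polygon}
\end{equation}
{\it The factor $1/P$ may be omitted if the reaction probability does not depend on $W$.}

Consider emission by an electron in a fixed potential, with a probability that does not depend on its symmetry with the distant electron. Then
\begin{equation}
v_\gamma\le v_e+v_e' , \label{tri}
\end{equation}
where $v_\gamma$ refers to the two emitted photons. In the final state $W_\gamma=WW_e$. If $W$ and $W_e$ happen to be uncorrelated there, the mean exchange values obey $q_\gamma=q_eq_e'$. The Greenberg-Hilborn relation is this special case with $q_e'=q_e$.

When $v_e'=v_e$, Eq.~(\ref{tri}) reads $v_\gamma\le2v_e$, and the factor two cannot be lowered under these assumptions. To see this, give Fermi electrons and Bose photons an unobserved label with values $0$ and $1$. Two particles prepared independently with label density matrix $\tau$ have $v=(1-\operatorname{tr}\tau^2)/2$. For $0<\lambda<1/2$, let emission act on the labels by the isometry
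\[
|0\rangle_e\to\sqrt{\frac{1-2\lambda}{1-\lambda}}\;|0\rangle_e|0\rangle_\gamma+\sqrt{\frac{\lambda}{1-\lambda}}\;|1\rangle_e|1\rangle_\gamma ,
\qquad
|1\rangle_e\to|0\rangle_e|1\rangle_\gamma .
\]
The electron density matrix $\operatorname{diag}(1-\lambda,\lambda)$ is unchanged, and the photon density matrix is $\operatorname{diag}(1-2\lambda,2\lambda)$. Hence $v_e=v_e'=\lambda(1-\lambda)$ and $v_\gamma=2\lambda(1-2\lambda)$. The ratio $v_\gamma/v_e$ tends to two as $\lambda\to0$.

Suppose that the limits of Sec.~2 apply to the emitting electrons both before and after emission. The Ramberg-Snow limit then gives the bound $v_\gamma\le3.4\times10^{-26}$ of \cite{small}, now with no discarded terms and no quon algebra. The more conservative VIP-2 limit gives
\begin{equation}
v_\gamma\le1.7\times10^{-30},
\end{equation}
and the diffusion model gives $v_\gamma\le5\times10^{-43}$. The numerical improvement is due to the newer experiment.

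\head{7 CONCLUSION}

Independence of distant experiments makes quon number a conserved quantity for interactions of any degree. Quons remain available as a description of conserved, nonrelativistic particles. They cannot describe photons, or particles that annihilate into photons. Independence is a condition on probabilities, and I have not claimed that it is equivalent to the operator condition of \cite{cg}. Results 1 and 3 require neither condition.

Two extensions remain open. I have taken the $q_{st}$ to be constants, so the momentum-dependent exchange factors of \cite{bcmp} are not covered. Also, Result 2 holds for every constant matrix $q_{st}$, but I have proved the converse only for the algebras of Sec.~5.4. Further selection rules may exist when two quonic species commute with each other.

\end{document}
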